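\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{crlre}[dfn]{Corollary}
\newtheorem{xmpl}[dfn]{Example}
\newtheorem{rmrk}[dfn]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ind}{\operatorname{Ind}}

\title{Boundary quotients of Wiener-Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a closed submonoid with dense interior of a locally compact group $G$. We study the boundary quotient of its Wiener-Hopf $C^*$-algebra, with no Ore condition. For almost connected $G$, we show that the maximal Ore subsemigroups of the interior of $P$ partition it, that their groups of fractions are conjugate to one closed subgroup $H$, and that the boundary quotient is $C^*_{red}(H)$ tensored with an algebra of compact operators. For connected Lie groups, we determine which $H$ occur. For arbitrary $G$, we prove that the boundary quotient can be simple only if $G$ is totally disconnected. We also answer a question of Renault and Sundar on the $ax+b$ semigroup.
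\end{abstract}

\noindent {\bf AMS Classification No.:} Primary 46L55; Secondary 22A15, 22D25, 47B35.\\
{\bf Keywords.} Wiener-Hopf $C^*$-algebras, Boundary quotients, Ore semigroups.

\section{Introduction}

The theory of Wiener-Hopf operators begins with the symbol. On the half-line, the symbol of the operator $W_f$ of convolution by $f$ is the Fourier transform of $f$. It has the same norm as $W_f$, and it extends to a homomorphism onto $C^*(\R)$. For a subsemigroup $P$ of a non-commutative group $G$, one first has to find the algebra in which the symbol lives. For discrete semigroups, this is the boundary quotient of Crisp and Laca \cite{CL} and Li \cite{Li}. It is the $C^*$-envelope of the algebra generated by the semigroup \cite{KKLL,Seh}, and it is often simple \cite{LS}. The free monoids give the Cuntz algebras, and the $ax+b$ semigroup over $\mathbb N$ gives the simple purely infinite algebra of \cite{Cun}.

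For continuous semigroups, the Wiener-Hopf algebra $\W(P)$ was described by groupoids in the work of Muhly and Renault \cite{MR}, Nica \cite{Nica}, and Hilgert and Neeb \cite{HN}. Renault and Sundar \cite{RS} obtained such a description for all locally compact Ore semigroups with dense interior. The unit space of these groupoids is an order compactification, whose orbit structure has been worked out for special families, such as polyhedral and homogeneous self-dual cones \cite{MR} and ordered symmetric spaces \cite{HN2}. The boundary $Z$ is the smallest closed invariant part of this picture, and it gives a quotient $\partial\W(P)$. The Ore condition of \cite{RS} is on the side opposite to the one which reduces $Z$ to a point, so the boundary can be non-trivial for their semigroups too. It is natural to ask which algebras $\partial\W(P)$ arise, and whether continuous analogues of the Cuntz algebras are among them.

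We answer the first question for almost connected groups and the second for all groups. Let $P$ be any closed submonoid of $G$ with dense interior. Suppose first that $G$ is almost connected. We prove that $\Int(P)$ is the disjoint union of its maximal Ore subsemigroups, and that their groups of fractions are closed and mutually conjugate (Theorem \ref{ore}). If $H$ is one of these groups, then $Z=G/H$, and there is a compact set $C\subset G/H$ such that
\[
\partial\W(P)\cong C^*_{red}(H)\otimes\K(L^2(C)),\qquad
\|W_f\|=\sup_{\tau\in\widehat H_{red}}\big\|1_C\,(\Ind_H^G\tau)(f)\,1_C\big\|
\]
(Theorem \ref{symbol}). Thus the symbol of a Wiener-Hopf operator is always a family of compressed induced representations. The boundary quotient is nuclear and has the $K$-theory of $C^*_{red}(H)$. For connected Lie groups, the spaces $G/H$ which occur are exactly those on which some one-parameter subgroup has an exponentially attracting fixed point (Theorem \ref{class}). For semisimple groups, they are the coverings of flag manifolds.

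For arbitrary $G$, we show that the orbits of the identity component on $Z$ are closed (Theorem \ref{closed}), and that $\partial\W(P)$ is never simple unless $G$ is totally disconnected (Theorem \ref{simple}). So the construction produces no Cuntz algebras outside the totally disconnected case. When $P=G$, this is the second countable case of Raum's theorem \cite{Raum} that $C^*$-simple groups are totally disconnected.

Let us indicate the closest work outside operator algebras. The homogeneity of $Z$ is a topological counterpart of the homogeneity of Poisson boundaries of spread out random walks. That theory was developed by Furstenberg \cite{Fur}, Azencott \cite{Aze} and Raugi \cite{Rau}, and completed for almost connected groups by Jaworski \cite{Jaw}. We do not use it. San Martin and Tonelli \cite{SM,SMT} described how a semigroup with interior points in a semisimple Lie group acts on flag manifolds, and our Perron-Frobenius theorem (Theorem \ref{PF}) has its precedent there. The additional difficulty here is that $Z$ is given only as a space of closed subsets of $G$, with no differentiable structure and no bound on its dimension. Our use of proximal matrices and of limits of rank one follows ideas of \cite{GM,AMS}.

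The paper is arranged in the following way.

Section 2 introduces the boundary. Its material is an adaptation of known arguments from \cite{MR,Nica,HN,RS} and \cite{Li}; we give proofs because we impose no Ore condition.

In Section 3, we study the action of the identity component on the boundary. The result on simplicity is deduced in Section 4.

Section 5 treats almost connected groups, and Section 6 classifies the boundaries for connected Lie groups.

In Section 7, we show that the left and right Wiener-Hopf algebras of the $ax+b$ semigroup are not isomorphic. This settles the question with which \cite{RS} ends.

Groups are second countable and locally compact, and $G^0$ denotes the identity component of $G$. We call $G$ almost connected if $G/G^0$ is compact. An \emph{Ore subsemigroup} of $G$ is a non-empty subsemigroup $S$ such that $aS\cap bS\neq\emptyset$ for all $a,b\in S$. Its group of fractions is $SS^{-1}$.

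\section{The Wiener-Hopf algebra and its boundary}

Fix a closed subsemigroup $P$ of $G$ which contains $e$ and whose interior $\Omega$ is dense in $P$. Note that $P\Omega$ and $\Omega P$ lie in $\Omega$. Let $\lambda$ be the left regular representation and let $E$ be the projection of $L^2(G)$ onto $L^2(P)$. The Wiener-Hopf algebra $\W(P)$ is the $C^*$-algebra generated by
\[
W_f=E\lambda(f)E,\qquad f\in L^1(G).
\]
In \cite{RS} the right regular representation is used. The algebra attached there to $P$ is our $\W(P^{-1})$, and their Ore condition reads $G=P^{-1}P$ in our convention. We do not assume it.

Give the set of closed subsets of $G$ the compact metrisable topology of \cite[Section 3]{RS}, in which $A_n\to A$ means $\liminf A_n=\limsup A_n=A$. Let $Y$ be the closure of $\{xP^{-1}:x\in G\}$, with the empty set removed. It is a locally compact space on which $G$ acts by left translation. The compact set
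\[
X=\{A\in Y:e\in A\}
\]
is the order compactification of $P$. We have $gX=\{A\in Y: g\in A\}$, so $GX=Y$.

\begin{lmma}\label{basic}
Let $A\in Y$.
\begin{enumerate}
\item[(1)] We have $AP^{-1}\subset A$. The interior of $A$ is dense in $A$, and the topological boundary of $A$ is a null set.
\item[(2)] If $A_n\to A$ in $Y$ and $g\in\Int(A)$, then $g\in A_n$ eventually. Moreover $1_{A_n}\to1_A$ almost everywhere.
\item[(3)] We have $PX\subset X$ and $\Omega X\subset\Int(X)$.
\end{enumerate}
\end{lmma}
\textit{Proof.} The inclusion in (1) passes to limits. The rest of (1) holds for every closed set satisfying this inclusion, by \cite[Lemma 4.1]{RS}, which comes from \cite{HN} and needs no Ore condition.

If $g\in\Int(A)$, then $A$ meets the open set $g\Omega$. So $A_n$ meets it eventually, and then $g\in A_n\Omega^{-1}\subset A_n$. If $g\notin A$, then $g\notin A_n$ eventually. Together with (1), this gives (2).

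The first inclusion in (3) follows from (1). The open set $\{A:A\cap\Omega\neq\emptyset\}$ lies between $\Omega X$ and $X$, which gives the second. \hfill$\Box$

\medskip
For $f\in C_c(G)$, put $\widehat f(A)=\int_Af$. By the lemma, the functions $\widehat f$ belong to $C_0(Y)$, separate points, and have no common zero. Let $\mathcal A=C_0(Y)\rtimes_{red}G$. Each $A\in Y$ gives a regular representation $\Pi_A$ of $\mathcal A$ on $L^2(G)$, in which $G$ acts by $\lambda$ and $\phi\in C_0(Y)$ acts as multiplication by $x\mapsto\phi(xA)$. The orbit of $P^{-1}$ is dense, so $\Pi_{P^{-1}}$ is faithful. We identify $\mathcal A$ with its image.

\begin{ppsn}\label{corner}
The function $1_X$ defines a full projection in the multiplier algebra of $\mathcal A$, and $\W(P)=1_X\mathcal A1_X$.
\end{ppsn}
\textit{Proof.} Choose $\phi_n\in C_c(Y)$ decreasing to $1_X$, with $\phi_n\leq1$. Let $f\in C_c(G)$ and $m\geq n$. The $L^1$-norm of $\lambda(f)^*(\phi_n-\phi_m)^2\lambda(f)$ is at most a constant, depending only on $f$, times
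\[
\sup_{A\in Y}\int|f^*(g)|\big(\phi_n(g^{-1}A)-1_A(g)\big)\,dg .
\]
As functions of $A$, these integrals belong to $C_0(Y)$ and decrease to $0$. By Dini's theorem, $\phi_n\lambda(f)$ converges in $\mathcal A$. Hence $\phi_n$ converges strictly. In each representation, the limit is the spectral projection of $X$. In $\Pi_A$ it is multiplication by $1_{A^{-1}}$, so under our identification $1_X=E$.

For $f,h\in C_c(G)$, we have
\[
\lambda(f)E\lambda(h)=\iint f(g)h(g^{-1}k)\,1_{gP}\lambda_k\,dg\,dk,\qquad
\widehat f\,\lambda(h)=\iint f(g)h(k)\,1_{gP}\lambda_k\,dg\,dk .
\]
Both families of kernels are total in $L^1(G\times G)$, so the two families of operators have the same closed span. Let $\mathcal A_0\subset\mathcal A$ be the $C^*$-algebra which it generates. If $(u_n)$ is an approximate identity of $L^1(G)$ in $C_c(G)$ and $a\in\mathcal A_0$, then $\widehat fa=\lim\widehat f\lambda(u_n)a\in\mathcal A_0$. So $\mathcal A_0$ contains all products $\widehat f_1\cdots\widehat f_m\lambda(h)$, and $\mathcal A_0=\mathcal A$ by the Stone-Weierstrass theorem.

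Thus $\mathcal A$ is generated by the elements $\lambda(f)E\lambda(h)$. It follows that $E$ is full and that $E\mathcal AE$ is spanned by products of Wiener-Hopf operators. Conversely, $W_f\in E\mathcal AE$ because $E\lambda(f)\in\mathcal A$. \hfill$\Box$

\medskip
A chain in $Y$, ordered by inclusion, converges to the closure of its union. So every element of $Y$ is contained in a maximal one.

\begin{dfn}\rm
The \emph{boundary} $Z$ of $P$ is the closure in $Y$ of the set of maximal elements. Put $C=X\cap Z$. The \emph{boundary quotient} is
\[
\partial\W(P)=1_C\big(C_0(Z)\rtimes_{red}G\big)1_C ,
\]
and the \emph{symbol map} $\sigma:\W(P)\to\partial\W(P)$ is the surjection given by restriction to $Z$.
\end{dfn}

\begin{lmma}\label{shrink}
Let $B\in Y$ be maximal, let $F\subset\Int(B)$ be finite, and let $N$ be a neighbourhood of $B$ in $Y$. Then there is $x\in\bigcap_{b\in F}bP$ with $xX\subset N$.
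\end{lmma}
\textit{Proof.} The compact sets $bX$, for $b\in\Int(B)$, have intersection $\{A:A\supset B\}=\{B\}$. After enlarging $F$, we may therefore assume that $\bigcap_{b\in F}bX\subset N$. By Lemma \ref{basic}(2), some $xP^{-1}$ contains $F$. Then $x\in bP$ and $xX\subset bX$ for every $b\in F$. \hfill$\Box$

\medskip
From now on, the interior of a subset of $Z$ is taken in $Z$. Lemmas \ref{basic} and \ref{shrink} give the two properties on which the paper rests.
\begin{enumerate}
\item[(B1)] We have $GC=Z$, and every non-empty open subset of $Z$ contains a translate of $C$.
\item[(B2)] We have $PC\subset C$ and $\Omega C\subset\Int(C)$, and $e$ lies in the closure of $\Omega$.
\end{enumerate}
We write $g_nC\to z$ if every neighbourhood of $z$ contains $g_nC$ eventually. By (B1), such a sequence exists for every $z\in Z$.

\begin{ppsn}\label{boundary}
\begin{enumerate}
\item[(1)] Every non-empty closed invariant subset of $Y$ contains $Z$. In particular, $G$ acts minimally on $Z$.
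\item[(2)] We have $\|\sigma(W_f)\|=\|W_f\|$ for all $f\in L^1(G)$, and likewise for matrices of such operators.
\item[(3)] The boundary is a point if and only if $G=PP^{-1}$.
\end{enumerate}
\end{ppsn}
\textit{Proof.} Every orbit in $Y$ meets $X$, so (1) follows from Lemma \ref{shrink}. For (2), take a maximal $B\supset P^{-1}$. Then $W_f$ is a compression of $1_{B^{-1}}\lambda(f)1_{B^{-1}}=\Pi_B(\sigma(W_f))$.

If $G=PP^{-1}$, then any two translates of $P$ meet. So any two translates of $C$ meet, and $Z$ is a point by (B1). Conversely, if $Z$ is a point, then that point is the set $G$. Lemma \ref{shrink} with $F=\{e,g\}$ gives $P\cap gP\neq\emptyset$. \hfill$\Box$

\section{Orbits of the identity component}

The aim of this section is to prove that the $G^0$-orbits in $Z$ are closed. We use only (B1) and (B2), which survive division by a compact normal subgroup acting trivially. For the structure theory of locally compact groups, we refer to \cite{MZ}.

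\begin{lmma}\label{lie}
There is a compact normal subgroup $K_0$ of $G$, contained in $G^0$ and acting trivially on $Z$, such that $G^0/K_0$ is a Lie group.
\end{lmma}
\textit{Proof.} Let $W$ be the largest compact normal subgroup of $G^0$. It is normal in $G$, and $G^0/W$ is a Lie group. Let $K_0$ be the kernel of the action of $W$ on $Z$. It suffices to show that $W/K_0$ is finite.

Fix $y\in\Int(C)$, and let $\delta>0$ be the normalised Haar measure of $\{w\in W:wy\in C\}$. Let $g_nC\to z$. The sets $\{w\in W:wg_ny\in g_nC\}$ all have measure $\delta$, and an element which lies in infinitely many of them fixes $z$. So the stabiliser of $z$ in $W$ has index at most $1/\delta$. As $z$ is arbitrary, $W/K_0$ is profinite and has finite exponent. It is normal in the connected group $G^0/K_0$, hence central.

If $W'\supset K_0$ is an open subgroup of $W$, then $G^0/W'$ is a connected covering of $G^0/W$. So $W/W'$ is a quotient of the finitely generated abelian group $\pi_1(G^0/W)$. The orders of the groups $W/W'$ are therefore bounded, and $W/K_0$ is finite. \hfill$\Box$

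\medskip
For the rest of this section, we replace $G$ by $G/K_0$. Let $L$ be the universal covering group of $G^0$, and let $\fl$ be its Lie algebra, equipped with an inner product. The group $L$ acts on $Z$, and $G$ acts on $L$ through $\Ad:G\to\Aut(\fl)=\Aut(L)$. Let $L_z$ be the stabiliser of $z$ in $L$ and $\fl_z$ its Lie algebra.

If $z_n\to z$, then every limit of the subspaces $\fl_{z_n}$ lies in $\fl_z$. So the set where $\dim\fl_z$ is largest is closed and invariant. By minimality, this dimension is a constant $k$, and
\[
\pi:Z\to{\rm Gr}_k(\fl),\qquad\pi(z)=\fl_z,
\]
is continuous and equivariant. The real algebraic group $\Aut(\fl)$ has locally closed orbits on the Grassmannian \cite[Theorem 3.1.3]{Zim}. By minimality, the $\Aut(\fl)$-orbits of any two points of $\pi(Z)$ have the same closure. Hence $\pi(Z)$ lies in a single $\Aut(\fl)$-orbit, which we call $\mathcal O$.

For $y\in Z$, let $M_y$ be the connected manifold $L/L_y^0$, and let $\iota:M_y\to Z$ be the orbit map. We do not yet know that $\iota$ has closed image, so we first localise inside $M_y$.

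\begin{lmma}\label{plaque}
For $y\in C$, the connected component of the base point in $\iota^{-1}(C)\subset M_y$ is compact.
\end{lmma}
\textit{Proof.} Fix $z\in Z$ and a complement $\mathfrak m$ of $\fl_z$ in $\fl$. Let $B_r$ be the open ball of radius $r$ in $\mathfrak m$. Since $\pi$ is continuous, we can choose $\epsilon>0$ and a neighbourhood $N$ of $z$ such that
\[
\kappa:B_{2\epsilon}\to M_x,\qquad\kappa(\eta)=\exp(\eta)L_x^0,
\]
is a local diffeomorphism for every $x\in N$. We can also arrange that $\exp(\eta)z\neq z$ when $\eta\in\mathfrak m$ and $|\eta|=\epsilon$. After shrinking $N$, we have $\exp(\eta)N\cap N=\emptyset$ for all such $\eta$.

For $x\in N$, the open set $\kappa(B_\epsilon)$ and the compact set $\kappa(\overline{B_\epsilon})$ then have the same intersection with $\iota^{-1}(N)$. So the component of the base point in $\iota^{-1}(N)\subset M_x$ is relatively compact. Now choose $g$ with $gC\subset N$. It induces a homeomorphism $M_y\to M_{gy}$ which carries $\iota^{-1}(C)$ into $\iota^{-1}(N)$. As $\iota^{-1}(C)$ is closed, the lemma follows. \hfill$\Box$

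\begin{lmma}\label{trap}
There are $y\in Z$, $p\in L$ and a non-empty compact set $D\subset M_y$ such that $\iota(D)\subset C$ and $pD\subset\Int(D)$.
\end{lmma}
\textit{Proof.} Take $q\in\Omega$, put $C'=qC$, and choose a neighbourhood $U$ of $e$ in $G$ with $U^2C'\subset C$. There is a compact subgroup $K\subset U$ such that $G^0\times K$ is an open subgroup of $G$. Indeed, take a small compact normal subgroup $K$ of an open almost connected subgroup, with Lie quotient. Then $K\cap G^0=\{e\}$, because $G^0$ has no small subgroups, and so $K$ commutes with $G^0$.

For $s\in\Omega$ close to $e$, write $qsq^{-1}=\exp(\xi)k$ with $k\in K$ and $\exp([0,1]\xi)\subset U$. Put $p=\exp\xi$ and $C''=KC'$. Then
\[
pC''=Kqsq^{-1}C'\subset\Int(C''),\qquad\exp([0,1]\xi)\,C''\subset C .
\]
Take $y\in C''$. Let $Q$ be the compact component given by Lemma \ref{plaque}, and put $D=Q\cap\iota^{-1}(C'')$. For $x\in D$, the path $\exp(t\xi)x$, $0\leq t\leq1$, stays in $\iota^{-1}(C)$. Hence $px\in Q$. A small connected neighbourhood of $px$ lies in $\iota^{-1}(C'')$, hence in $Q$, hence in $D$. \hfill$\Box$

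\begin{ppsn}\label{stab}
For every $z\in Z$, the following hold.
\begin{enumerate}
\item[(1)] The subalgebra $\fl_z$ is its own normaliser in $\fl$.
\item[(2)] We have $\fl_z+[\fl,\fl]=\fl$.
\item[(3)] If $\fl_z$ is semisimple or zero, then $\fl_z=\fl$.
\end{enumerate}
\end{ppsn}
\textit{Proof.} As $\pi(Z)\subset\mathcal O$, it suffices to prove each statement at one point. Let $y,p,D$ be as in Lemma \ref{trap}, and let $g_nC\to z$.

(1) Let $N$ be the identity component of the normaliser of $\fl_y$ in $L$. It acts on $M_y$ on the right, commuting with $L$. The set $\Lambda=\bigcap_{n\geq0}p^nD$ is non-empty and compact, and $p\Lambda=\Lambda\subset\Int(D)$. For $u\in N$ close to $e$, we have $\Lambda u\subset D$, and so $\Lambda u=p^n\Lambda u\subset p^nD$ for all $n$. Hence $\Lambda N=\Lambda$.

Take $x\in\iota(\Lambda)$ and put $x_n=g_nx$. We have shown that $\exp(\eta)x\in C$ whenever $\eta$ normalises $\fl_x$. So $\exp(\eta)x_n\in g_nC$ whenever $\eta$ normalises $\fl_{x_n}$. If (1) fails, there are unit vectors $\eta_n$ which normalise $\fl_{x_n}$ and are orthogonal to it. A limit point $\eta$ is orthogonal to $\fl_z$ and satisfies $\exp(t\eta)z=z$ for all $t$. This is absurd.

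(2) Otherwise there is a non-zero homomorphism $\chi:L\to\R$ which vanishes on $L_y^0$. It defines an open continuous function on $M_y$. The image $J$ of $D$ is a non-empty compact subset of $\R$ with $J+\chi(p)\subset\Int(J)$, which is impossible.

(3) In this case the modular functions of $L$ and $L_y^0$ are both trivial on $L_y^0$. So $M_y$ has an invariant measure. The open set $\Int(D)\setminus pD$ is null, hence empty. Thus $pD$ is open and closed, and $D=M_y$. Then $Lg_ny\subset g_nC$ for all $n$, and $L$ fixes $z$. \hfill$\Box$

\medskip
Let $\Gamma$ denote the centre of $L$.

\begin{lmma}\label{centre}
If $\gamma\in\Gamma$, and $y$ and $\gamma y$ lie in the same translate of $C$, then $\gamma y=y$.
\end{lmma}
\textit{Proof.} We may assume that $y,\gamma y\in C$. By Proposition \ref{stab}(1), $\Gamma^0$ acts trivially on $Z$. The group $\Aut(\fl)$ has finitely many components, and its identity component acts trivially on the discrete group $\Gamma/\Gamma^0$. So there is a subgroup $G_1$ of finite index in $G$ whose action on $Z$ commutes with that of $\Gamma$.

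Let $F$ be the set of fixed points of $\gamma$. Its topological boundary is closed, nowhere dense and $G_1$-invariant. The union of the finitely many translates of this boundary is closed, nowhere dense and $G$-invariant, hence empty. So $F$ is open.

By (B1), and by passing to one coset of $G_1$, we find $g_n\in G_1$ and $z\in Z$ with $g_nC\to z$. Both $g_ny$ and $\gamma g_ny=g_n\gamma y$ tend to $z$, so $z\in F$. Then $g_ny\in F$ eventually, and $y\in F$. \hfill$\Box$

\begin{thm}\label{closed}
For any $G$ and $P$ as in Section 2, the orbits of $G^0$ in $Z$ are closed.
\end{thm}
\textit{Proof.} We keep the reduction made after Lemma \ref{lie}. Put $L'=[L,L]$. By Proposition \ref{stab}(2), $L$ and $L'$ have the same orbits in $Z$. The derived algebra of a linear Lie algebra is algebraic \cite[Corollary 7.9]{Bor}. So $I=\Ad(L')$ is the identity component of a real algebraic group. Its orbits in the Grassmannian are semialgebraic, and its stabilisers have finitely many components. Since $I$ is normal in $\Aut(\fl)$, all its orbits in $\mathcal O$ have the same dimension. The frontier of a semialgebraic set has smaller dimension than the set, so these orbits are closed in $\mathcal O$.

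Let $z_n\in L'y$ converge to $z$. Then $\pi(z)\in I\pi(y)$, and $\pi(z_n)=u_n\pi(z)$ for some $u_n\to e$ in $L'$. Replacing $z_n$ by $u_n^{-1}z_n$, we may assume that $\pi(z_n)=\pi(z)$ for all $n$. The points $z_n$ then lie in one orbit of the stabiliser $N$ of $\pi(z)$ in $L'$.

By Proposition \ref{stab}(1), $N^0$ fixes each $z_n$. Since $\Ad(N)$ has finitely many components,
\begin{equation}\label{finite}
(N\cap\Gamma)N^0\ \text{ has finite index in }N .
\end{equation}
So a subsequence of $(z_n)$ lies in a single $\Gamma$-orbit. By minimality, $z$ is an interior point of a translate of $C$. Lemma \ref{centre} shows that the subsequence is eventually constant. Hence $z\in L'y$. \hfill$\Box$

\begin{rmrk}\label{comp}\rm
In this proof, $N^0\subset L_z\cap L'\subset N$ and $L_z=(L_z\cap L')L_z^0$. By \eqref{finite}, the group $L_z/L_z^0$ is therefore virtually abelian.
\end{rmrk}

\section{Simplicity of the boundary quotient}

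In this section $G$ is again the original group.

\begin{thm}\label{simple}
If $\partial\W(P)$ is simple, then $G$ is totally disconnected.
\end{thm}
\textit{Proof.} Suppose that $G^0\neq\{e\}$. As $1_C$ is full, it is enough to find a non-zero representation of $C_0(Z)\rtimes_{red}G$ which is not faithful.

Fix $z\in Z$ and a closed amenable subgroup $R$ which fixes $z$. Realise $\Ind_R^G1$ on functions $\psi$ on $G$ which satisfy $\psi(xr)=(\Delta_R(r)/\Delta_G(r))^{1/2}\psi(x)$, where $\Delta$ denotes the modular function. For $F\in C_c(Z\times G)$, put
\[
(\Pi(F)\psi)(x)=\int F(xz,g)\,\psi(g^{-1}x)\,dg .
\]
The trivial representation of $R$ is weakly contained in its regular representation. So $\Pi$ is weakly contained in $\Pi_z$, and it extends to the reduced crossed product. We shall choose $R$ and $F\neq0$ such that $\Pi(F)=0$. Fix $\phi\in C_c(Z)$ with $\phi(z)\neq0$.

Suppose first that $R$ is unimodular and that there is a continuous map $y\mapsto h_y$ from $Z$ to $G$ such that
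\begin{equation}\label{section}
h_z\neq e,\qquad h_{xz}\in xRx^{-1}\quad(x\in G).
\end{equation}
Choose $f\in C_c(G)$ with $f(e)\neq0$ and $f(h_z^{-1})=0$, and put
\[
F(y,g)=\phi(y)\big(f(g)-\Delta_G(h_y)^{-1/2}f(h_y^{-1}g)\big).
\]
Then $F\neq0$. For $y=xz$, we have $\psi(g^{-1}h_y^{-1}x)=\Delta_G(h_y)^{1/2}\psi(g^{-1}x)$. Hence $\Pi(F)=0$.

If the group $K_0$ of Lemma \ref{lie} is non-trivial, this applies with $R=K_0$ and $h_y$ constant. So assume that $K_0=\{e\}$. Then $G^0$ is a Lie group, with Lie algebra $\fl\neq0$.

Let $\mathfrak n_y$ be the nilradical of $\fl_y$. It depends continuously on $y$, since it is an $\Aut(\fl)$-equivariant function of $\pi(y)\in\mathcal O$. If $\mathfrak n_z\neq0$, let $R$ be the nilradical of the identity component of the stabiliser of $z$. Fix a small non-zero $\eta\in\mathfrak n_z$, and let $h_y$ be the exponential of the orthogonal projection of $\eta$ onto $\mathfrak n_y$. Then \eqref{section} holds.

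There remains the case $\mathfrak n_z=0$. By Proposition \ref{stab}(3), $G^0$ is then semisimple and acts trivially on $Z$. Let $R$ be the connected subgroup of $G^0$ whose Lie algebra is a minimal parabolic subalgebra. It is closed and amenable. The Casimir element $\omega$ of $\fl$ acts by a scalar $c$ in the principal series representation $\Ind_R^{G^0}1$. Since $\omega$ is fixed by all automorphisms of $\fl$, it acts by the same scalar in $\Ind_R^G1$. Choose $f\in C_c(G)$, smooth along $G^0$, such that $\omega f$ is continuous and differs from $cf$. This is possible on an open subgroup $G^0\times K$ as in Lemma \ref{trap}. Then $F=\phi\otimes(\omega f-cf)$ is non-zero and $\Pi(F)=0$. \hfill$\Box$

\section{Almost connected groups}

Throughout this section, $G$ is almost connected. We write $G_z$ for the stabiliser of $z\in Z$.

\begin{ppsn}\label{transitive}
The action of $G$ on $Z$ is transitive. It factors through a Lie group $G/K_1$ with finitely many components, where $K_1$ is compact.
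\end{ppsn}
\textit{Proof.} We have $G=QG^0$ for a compact set $Q$. By Theorem \ref{closed}, every $G$-orbit is closed, and so it equals $Z$.

Fix $y\in\Int(C)$. There is a compact normal subgroup $K_1$ with Lie quotient which is so small that $K_1y\subset C$. If $g_nC\to z$, then $K_1g_ny\subset g_nC$, so $K_1$ fixes $z$. \hfill$\Box$

\medskip
By the Baire category theorem, $G/G_z\to Z$ is a homeomorphism. Thus $Z$ is a manifold, and all its points are maximal elements of $Y$. To identify the stabilisers in terms of $P$, we need the following version of the Perron-Frobenius theorem.

\begin{thm}\label{PF}
For every $s\in\Omega$, the set $\bigcap_{n\geq0}s^nC$ consists of one point $z_s$. This point lies in $\Int(C)$ and is the only fixed point of $s$ in $C$. If $G$ is a connected Lie group, all eigenvalues of $\Ad(s)$ on $\mathfrak g/\mathfrak g_{z_s}$ have modulus less than $1$.
\end{thm}
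\textit{Proof.} The second sentence follows from the first. We may assume that $G$ is a Lie group with finitely many components, and we use the notation of Section 3. After replacing $s$ by a power and lifting it, we may assume that $s\in L$ and $sC\subset\Int(C)$.

By (B1), $C$ lies in one component $Z_0$ of $Z$, and $Z_0$ is an $L$-orbit. For $z\in Z_0$, let $v_z\in\bigwedge^k\fl$ be a unit vector spanning $\bigwedge^k\fl_z$; its sign will play no role. Let $V$ be the $L$-module spanned by these vectors. By analyticity, $V$ is already spanned by the $v_z$ with $z$ in any non-empty open subset of $Z_0$. For $g\in L$, we write $\|g\|$ for its norm as an operator on $V$. Let $\mathcal L$ be the set of limits of real multiples of such operators.

\smallskip
\emph{Step 1: operators of rank one.} For each $z\in Z_0$, there are $h_n\in L$ with $h_nC\to z$. To see this, use (B1), pass to one coset of $G^0$, and translate. A limit point of $h_n/\|h_n\|$ maps $v_x$ into $\R v_z$ for every $x\in C$. So it has the form $v_z\otimes\psi$, with $0\neq\psi\in V^*$. Let $\Phi$ be the $L$-orbit of $[\psi]$ in the projective space of $V^*$. Multiplying on both sides by elements of $L$, we get
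\begin{equation}\label{rankone}
v_x\otimes\varphi\in\mathcal L\qquad\text{for all }x\in Z_0\text{ and }[\varphi]\in\Phi .
\end{equation}

\emph{Step 2: $\Phi$ is compact.} Let $V'$ be a maximal proper submodule of $V$. It does not contain $v_z$, and it is preserved by $v_z\otimes\psi$. So $\psi$ vanishes on $V'$. The transposes of the elements of $L$ form a connected irreducible group of operators on $(V/V')^*$. Some limit $T$ of multiples of these operators has image $\R\psi$.

The Lie algebra of this group is reductive. Its centre commutes with $T$, so it has a real eigenvector and acts by real scalars. Let $KAN$ be an Iwasawa decomposition of the semisimple part. Write $T=\lim c_nk_na_nk_n'$, with $c_n\in\R$, with $a_n$ in the closed positive chamber, and with $k_n\to k$ and $k_n'\to k'$ in $K$. Then $c_na_n$ tends to an operator of rank one. The largest eigenvalue of $a_n$ is attained on the highest restricted weight space $V_+$. So $V_+$ is the image of this operator, and $\R\psi=kV_+$. The line $V_+$ is fixed by $AN$. Hence $\Phi=K[V_+]$ is compact.

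\smallskip
\emph{Step 3: a Harnack inequality.} Say that a functional has no zero on a subset of $Z_0$ if it is non-zero at the corresponding vectors $v_x$. Choose $z$ with $\psi(v_z)\neq0$, and $h\in L$ such that $hC$ is close to $z$. Then $\varphi=\psi\circ h$ has no zero on $C$. The same holds for $\varphi\circ g$ whenever $g\in L$ and $gC\subset C$.

We claim that a limit $[\varphi']$ of such points $[\varphi\circ g_n]$ has no zero on $\Int(C)$. By Step 2, $[\varphi']\in\Phi$, and $[\varphi\circ g_n]=[\varphi'\circ u_n]$ with $u_n\to e$. A zero $x\in\Int(C)$ of $\varphi'$ would give the zero $u_n^{-1}x\in C$ of $\varphi\circ g_n$ for large $n$. This proves the claim.

Fix a compact set $C_1$ with $sC\subset C_1\subset\Int(C)$. By the claim and compactness, there is $c_1>0$ such that
\[
|\varphi(gv_x)|\geq c_1\|\varphi\circ g\|\qquad(x\in C_1,\ gC\subset C).
\]
On the other hand, for $y\in C$ the vector $gv_y$ is a multiple of $v_{gy}$, and $gy\in C$. So $\|gv_y\|\leq c_2|\varphi(gv_y)|\leq c_2\|\varphi\circ g\|$. These $v_y$ span $V$, hence $\|g\|\leq c_3\|\varphi\circ g\|$. Altogether, there is $c\in(0,1]$ with
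\begin{equation}\label{harnack}
\|gv_x\|\geq c\|g\|\qquad(x\in C_1,\ gC\subset C).
\end{equation}
Let $\Sigma\subset\mathcal L$ be the closure of the set of real multiples of the operators $g\in L$ with $gC\subset C_1$. It is a semigroup. Applying \eqref{harnack} twice and passing to limits, we obtain
\begin{equation}\label{mult}
\|TT'\|\geq c^2\|T\|\,\|T'\|\qquad(T,T'\in\Sigma).
\end{equation}

\emph{Step 4: $s$ has a simple dominant eigenvalue.} By \eqref{mult}, the spectral radius of any $T\in\Sigma$ is at least $c^2\|T\|$. So if $\rho$ is the spectral radius of $s$ on $V$, then $\|s^n\|\leq c^{-2}\rho^n$. It follows that a subsequence of $s^n/\rho^n$ converges to the spectral projection $q$ for the eigenvalues of modulus $\rho$. Put $V_0=qV$.

Write $\fl=\fl^-\oplus\fl^0\oplus\fl^+$, according as the eigenvalues of $\Ad(s)$ have modulus less than, equal to, or greater than $1$. On $V$, the subalgebra $\fl^0$ commutes with $q$, while $\fl^+q=0$ and $q\,\fl^-=0$. Let $L_1$ be the connected subgroup with Lie algebra $\fl^0$.

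If $u\in L$ is close to $e$, then $usC\subset C$. So $s^nus^n\in\Sigma$ for $n\geq1$, and $quq\in\Sigma$. For $u\in L_1$, we have $quq=uq$, which is multiplicative in $u$. Hence $uq\in\Sigma$ for every $u\in L_1$. By \eqref{mult},
\[
c^2\|uq\|\,\|u^{-1}q\|\leq\|q\|\qquad(u\in L_1).
\]
Thus $L_1$ acts on $V_0$ as a group which is bounded modulo scalars. So it acts by similarities of some inner product on $V_0$.

Any $u\in L$ close to $e$ can be written as $\exp(\eta^-)\exp(\eta^0)\exp(\eta^+)$ along the decomposition of $\fl$, and then $quq=\exp(\eta^0)q$. So the operator $T=qu|_{V_0}$ satisfies $T^tT\in\R1$. By analyticity, this holds for all $u\in L$, and therefore for all $u\in\mathcal L$.

Take $x\in C_1$. By \eqref{harnack}, $qv_x\neq0$. It is a multiple of $v_{x'}$ for some $x'\in C$, so $\varphi(qv_x)\neq0$. For $u=v_x\otimes\varphi$, which lies in $\mathcal L$ by \eqref{rankone}, the operator $T$ has rank exactly one. Hence $\dim V_0=1$.

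\smallskip
\emph{Step 5: conclusion.} Since $qv_x\neq0$ on the compact set $C_1$, the lines $\R s^nv_x$ tend to $V_0$ uniformly for $x\in C_1$. So $\pi$ is constant on $\bigcap_ns^nC$. By Proposition \ref{stab}(1), $\pi$ is an immersion of the manifold $Z$, and so it is locally injective. By (B1) and equivariance, it is injective on $C$. This gives the point $z_s$, and $V_0=\R v_{z_s}$.

Finally, by Proposition \ref{stab}(1) again, $\eta\mapsto\eta v_{z_s}$ embeds $\fl/\fl_{z_s}$ in $V/V_0$. It intertwines $\Ad(s)$ with $\pm\rho^{-1}s$, whose eigenvalues on $V/V_0$ have modulus less than $1$. \hfill$\Box$

\begin{thm}\label{ore}
The maximal Ore subsemigroups of $\Omega$ are the non-empty sets $\Omega\cap G_z$ with $z\in C$. They form a partition of $\Omega$. The group of fractions of such a semigroup $\Omega\cap G_z$ is $G_z$. In particular, these groups of fractions are closed and mutually conjugate.
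\end{thm}
\textit{Proof.} By Theorem \ref{PF}, the non-empty sets $\Omega\cap G_z$, $z\in C$, partition $\Omega$. If $a$ and $b$ belong to an Ore subsemigroup of $\Omega$, then $a^nC\cap b^nC\neq\emptyset$ for every $n$, and so $z_a=z_b$. Thus every Ore subsemigroup of $\Omega$ lies in one of these sets.

Let $B\in C$, and suppose that $S=\Omega\cap G_B$ is non-empty. It remains to show that $G_B=SS^{-1}$, for this implies that $S$ is an Ore subsemigroup. Recall that $B$ is a closed subset of $G$ which contains $e$ and is maximal in $Y$. For $s\in S$, we have $s\in sB=B$. So $B$ meets $\Omega$.

Let $h\in G_B$. Then $B$ also meets $h\Omega$. Choose $b_1\in\Int(B)\cap\Omega$ and $b_2\in\Int(B)\cap h\Omega$. Choose a neighbourhood $U$ of $e$ with $Ub_1\subset\Omega$ and $Ub_2\subset h\Omega$. By transitivity, $\{u^{-1}B:u\in U\}$ is a neighbourhood of $B$ in $Z$. Lemma \ref{shrink} gives $x\in b_1P\cap b_2P$ and $u\in U$ such that $xB=u^{-1}B$. Then $ux\in G_B\cap\Omega\cap h\Omega$. So both $ux$ and $h^{-1}ux$ belong to $S$, and $h=(ux)(h^{-1}ux)^{-1}$. \hfill$\Box$

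\medskip
We now obtain the description of the symbol announced in the introduction. Here $\widehat H_{red}$ is the spectrum of $C^*_{red}(H)$, and $G/H$ carries a quasi-invariant measure.

\begin{thm}\label{symbol}
Let $G$ be almost connected, and let $H$ be the group of fractions of any maximal Ore subsemigroup of $\Omega$. Then $Z\cong G/H$, and the following hold.
\begin{enumerate}
\item[(1)] $\partial\W(P)\cong C^*_{red}(H)\otimes\K(L^2(C))$.
\item[(2)] The irreducible representations of $\partial\W(P)$ are given by
\[
\sigma(W_f)\mapsto1_C\,(\Ind_H^G\tau)(f)\,1_C,\qquad\tau\in\widehat H_{red},
\]
and $\|W_f\|$ is the supremum of the norms of these operators.
\item[(3)] The algebra $\partial\W(P)$ is nuclear, and $K_*(\partial\W(P))\cong K_*(C^*_{red}(H))$.
\end{enumerate}
\end{thm}
\textit{Proof.} The first assertion follows from Proposition \ref{transitive} and Theorem \ref{ore}. By Green's theorem \cite{Gre2}, a Borel section of $G\to G/H$ gives an isomorphism
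\[
C_0(G/H)\rtimes G\cong C^*(H)\otimes\K(L^2(G/H)).
\]
Under it, functions on $G/H$ act by multiplication in the second factor, and the representation induced from a representation $\tau$ of $H$ becomes $\tau\otimes{\rm id}$. The faithful regular representation of the reduced crossed product at the point $eH$ is induced from the regular representation of $H$. So the isomorphism descends to the reduced algebras. Cutting down by $1_C$ and using Proposition \ref{boundary}(2), we get (1) and (2).

The statement on $K$-theory follows from (1). By Remark \ref{comp}, the group of components of $H/K_1$ is virtually abelian. So $H/H^0$ is amenable. The $C^*$-algebra of a connected group is nuclear \cite{Con}, and nuclearity passes to twisted crossed products with amenable quotient group \cite{Gre1}. Hence $C^*(H)$ is nuclear, and (3) follows. \hfill$\Box$

\begin{rmrk}\rm
When $H$ is almost connected, the groups in (3) are computed by the Connes-Kasparov isomorphism \cite{CEN}. Some connectedness hypothesis is needed in Theorem \ref{symbol}. For the free monoid in a free group of rank two, the boundary is uncountable while the group is countable.
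\end{rmrk}

\section{The possible boundaries}

In this section, $G$ is a connected Lie group and $H$ is a closed subgroup. We put $o=eH$. We begin with a lemma which computes the boundary of a compression semigroup.

\begin{lmma}\label{compress}
Let $C_0\subset G/H$ be a compact set which is the closure of its interior. Suppose that some $\xi\in\mathfrak g$ satisfies $\exp(t\xi)C_0\subset\Int(C_0)$ for $t>0$ and $\bigcap_{t>0}\exp(t\xi)C_0=\{o\}$. Then
\[
P=\{g\in G:gC_0\subset C_0\}
\]
has dense interior. Its boundary is $G/H$, and $C=C_0$.
\end{lmma}
\textit{Proof.} If $g\in P$ and $t>0$, then $\exp(t\xi)g\in\Int(P)$. So the interior is dense. For $x\in G/H$, put $B_x=\{g\in G:x\in gC_0\}$, so that $B_{gx}=gB_x$. The sets
\[
\exp(t\xi)P^{-1}=\{g:\exp(t\xi)C_0\subset gC_0\}
\]
increase with $t$. Their union lies between $\{g:g^{-1}o\in\Int(C_0)\}$ and $B_o$. Since $g\mapsto g^{-1}o$ is open, they converge to $B_o$. So $B_o\in Y$.

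Suppose that $B_{x_n}\to A\in Y$. Then $x_n\in g_nC_0$ for a convergent sequence $(g_n)$. So a subsequence of $(x_n)$ converges to some $x$, and $A=B_x$. Thus the orbit of $B_o$ is closed, and it equals $Z$ by Proposition \ref{boundary}(1). If $B_x=B_o$, then $x\in\exp(t\xi)C_0$ for all $t>0$, and so $x=o$. Hence $Z\cong G/H$. Finally, $e\in B_x$ exactly when $x\in C_0$. \hfill$\Box$

\begin{thm}\label{class}
The following are equivalent.
\begin{enumerate}
\item[(1)] The $G$-space $G/H$ is the boundary of a closed submonoid of $G$ with dense interior.
\item[(2)] There is $\xi\in\mathfrak h$ such that all eigenvalues of $\ad\xi$ on $\mathfrak g/\mathfrak h$ have negative real part.
\end{enumerate}
\end{thm}
\textit{Proof.} Assume (1). Since $e\in\overline\Omega$, there is $s=\exp\xi$ in $\Omega$. For small $|t|$, the point $\exp(t\xi)z_s$ lies in $C$ and is fixed by $s$, so it equals $z_s$. Hence $\xi\in\mathfrak g_{z_s}$. After a conjugation, (2) follows from Theorem \ref{PF}.

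Assume (2). The vector field of $\xi$ on $G/H$ vanishes at $o$, and its linearisation there is $\ad\xi$ on $\mathfrak g/\mathfrak h$. A small closed ball for a quadratic Lyapunov function satisfies the hypotheses of Lemma \ref{compress}. \hfill$\Box$

\begin{crlre}
If $G$ is semisimple, the boundaries of closed submonoids with dense interior are exactly the spaces $G/H$ with $\mathfrak h$ parabolic, that is, the connected homogeneous coverings of flag manifolds.
\end{crlre}
\textit{Proof.} Under condition (2), $\mathfrak h$ contains the generalised eigenspaces of $\ad\xi$ for the eigenvalues with non-negative real part. Their sum is the parabolic subalgebra defined by the hyperbolic part of $\xi$. So $\mathfrak h$ is parabolic. Conversely, every parabolic subalgebra is defined in this way by a hyperbolic element $\xi$, and this element satisfies (2). \hfill$\Box$

\begin{xmpl}\rm
Let $P\subset SL_n(\R)$, $n\geq2$, be the semigroup of matrices with non-negative entries. Lemma \ref{compress} applies to the positive orthant in the sphere $S^{n-1}$ of rays, with $\xi$ the matrix whose diagonal entries are $0$ and whose other entries are $1$. Hence
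\[
\partial\W(P)\cong C^*_{red}\big(\R^{n-1}\rtimes GL^+_{n-1}(\R)\big)\otimes\K .
\]
Here Theorem \ref{PF} is Perron's theorem. By Theorem \ref{ore}, two matrices in $\Omega$ lie in a common Ore subsemigroup of $\Omega$ exactly when they have the same Perron eigenvector.
\end{xmpl}

\begin{xmpl}\rm
Let $G$ be the group of maps $x\mapsto ax+b$ of $\R$ with $a>0$. Let $P$ consist of those which map $[0,1]$ into itself. Then $G=P^{-1}P$, so $\W(P)$ is one of the algebras of \cite{RS}. The boundary is $\R$, and $\partial\W(P)\cong C_0(\R)\otimes\K$. On the other side, $\partial\W(P^{-1})\cong C^*(G)$ by Proposition \ref{boundary}(3). The pairs $(K_0,K_1)$ of these two algebras are $(0,\mathbb Z)$ and $(\mathbb Z,0)$.
\end{xmpl}

\section{An example}

We keep the $ax+b$ group $G$, with product $(a,b)(a',b')=(aa',ab'+b)$, and we now take
\[
P=\{(a,b):a\geq1,\ b\geq0\}.
\]
Renault and Sundar ask in \cite[Section 7]{RS} whether the left and right Wiener-Hopf algebras of $P$ are isomorphic. In our notation, these are $\W(P)$ and $\W(P^{-1})$. Both have boundary quotient $C^*(G)$. They are distinguished by whether all their simple quotients come from the boundary.

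\begin{ppsn}
Every non-zero quotient of $\W(P)$ has a character, while $\W(P^{-1})$ has the compact operators on an infinite dimensional Hilbert space as a quotient. In particular, the two algebras are not isomorphic.
\end{ppsn}
\textit{Proof.} We have
\[
(s,t)P^{-1}=\{(a,b):a\leq s,\ b\leq t\},\qquad(s,t)P=\{(a,b):a\geq s,\ b\geq t\}.
\]
So the spaces $Y$ attached to $P$ and to $P^{-1}$ are respectively
\[
Y_1=(0,\infty]\times(-\infty,\infty],\qquad Y_2=[0,\infty)\times[-\infty,\infty).
\]
In both cases the action is $(a,b)(s,t)=(as,at+b)$.

Let $(\varpi,U)$ be a non-zero covariant representation of $(C_0(Y_1),G)$. The translates of $\{t>0\}$ cover $Y_1$, so there is a unit vector $\psi$ in the spectral subspace of this set. Put $\psi_r=U_{(r,0)}\psi$. As $r\to\infty$, we have $(r,0)^{-1}(a,b)(r,0)\to(a,0)$, and $(rs,rt)\to(\infty,\infty)$ if $t>0$. By dominated convergence,
\[
\langle\varpi(\phi)U(f)\psi_r,\psi_r\rangle\longrightarrow\phi(\infty,\infty)\int_Gf(a,b)\,\langle U_{(a,0)}\psi,\psi\rangle\,d(a,b)
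\]
for $\phi\in C_0(Y_1)$ and $f\in C_c(G)$. The limit is a state which vanishes on the kernel of $\varpi\times U$ and factors through the commutative quotient $C^*((0,\infty))$. So every non-zero quotient of $C_0(Y_1)\rtimes G$ has a character. By Proposition \ref{corner}, every non-zero quotient of $\W(P)$ is a full corner in such a quotient, and so it has a character too.

In $Y_2$, the translations act trivially on the closed invariant set $\{t=-\infty\}$. Taking the Fourier transform in $b$, we see that $C_0(Y_2)\rtimes G$ has the quotient
\[
C_0\big([0,\infty)\times\R\big)\rtimes(0,\infty),\qquad a\cdot(s,\chi)=(as,\chi/a).
\]
The orbit $\{s\chi=1\}$ is closed and free, which gives the further quotient $\K(L^2(0,\infty))$. There the projection $1_X$ becomes multiplication by $1_{(0,1]}$, which has infinite rank. The corresponding corner is the required quotient of $\W(P^{-1})$. \hfill$\Box$

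\end{document}
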